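# Optimal estimates for Whittaker integrals on a real reductive group

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G=KAN_0$ be a real reductive group and $\chi$ a regular character of $N_0$. Whittaker integrals are the eigenfunctions from which the spectral decomposition of $L^2(G/N_0:\chi)$ is built. Harish-Chandra announced this decomposition in 1982, see [HC2], and Wallach [W1], [W2] has since given a complete proof. A finer study of the Fourier transform requires bounds that are uniform in both the group variable and the spectral parameter. The basic one is due to van den Ban [B1, Thm. 16.2]. For a fixed representation $\tau$ of $K$, it provides unspecified constants $\varepsilon,s,N,C>0$ such that, for $|\mathrm{Re}\,\nu|<\varepsilon$,
$$\|\mathrm{Wh}(P,\psi,\nu)(x)\|\le C\|\psi\|(1+|\nu|)^N(1+|H(x)|)^N e^{-\rho H(x)+s|\mathrm{Re}\,\nu||H(x)|}.\tag{0.1}$$

Estimates of the same type hold for the normalized integrals [B2]. For quasi-split groups and a fixed inducing representation, Beuzart-Plessis [BP] treats all $\nu$, locally uniformly and with a small loss in the exponent. The size for large $\nu$ has been studied for spherical Whittaker functions on $\mathrm{GL}(n,\mathbb R)$. Upper bounds are due to Blomer–Harcos–Maga [BHM1], [BHM2] and Felber–Tóth [FT], and lower bounds to Brumley–Templier [BT]. These differ by a power of $|\nu|$.

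Here we remove the restriction on $\mathrm{Re}\,\nu$ and make the estimates uniform in the discrete series representation and the $K$-types. For imaginary $\nu$ we determine the exact order of magnitude in mean square. We state the results while going through the sections.

Section 1 introduces the Whittaker coefficients $\mathrm{wh}_\nu(f)$, of which $\mathrm{Wh}(P,\psi,\nu)$ is composed. They depend on a discrete series representation $\sigma$ of $M_P$, a Whittaker functional $\eta$ of $\sigma$, and a vector $f$ of the induced representation. In this introduction $\|f\|=\|\eta\|=1$, and $T\ge3$ is a bound for $\nu$, for the infinitesimal character of $\sigma$, and for the $K$-types of $f$.

In Section 2 we rewrite the Jacquet integral so that it converges for any prescribed range of $\mathrm{Re}\,\nu$. This is a quantitative form of Harish-Chandra's vanishing theorem [HC2, Thm. 1]; see also [CHM]. In Section 3 we combine it with the smoothing device of [BP]. The outcome, Theorem 3.1, is that for $\mathrm{Re}\,\nu$ in an arbitrary compact set
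$$|\mathrm{wh}_\nu(f)(kan)|\le C\,T^N\varphi_{\mathrm{Re}\,\nu}(a),$$
where $\varphi_\lambda$ is the elementary spherical function. In particular, (0.1) holds for every $\varepsilon$, with $s=1$.

Section 4 prepares for the main result, Theorem 5.1. Let $r=\dim\mathfrak a_P$, and let $\mu_L(\sigma,\nu)$ be the maximum of the Plancherel density within distance $1/L$ of $\nu$. Then, for imaginary $\nu$, every $H_0\in\mathfrak a$ and every $R\ge\log T$,
$$\int_{|H(x)-H_0|\le R}|\mathrm{wh}_\nu(f)(x)|^2\,dx\le C\,\frac{R^r}{\mu_{R+|H_0|}(\sigma,\nu)},\tag{0.2}$$
with $C$ depending only on $G$ and $\chi$. Near the origin the proof is the classical estimate for Christoffel functions. Distant balls are moved to the origin by taking constant terms, as in [B1, §15]. That $L^2$-inequalities control constant terms is an idea of Bernstein and of Sakellaridis–Venkatesh [SV]. In Section 6 we prove a matching lower bound.

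Section 7 returns to pointwise estimates. For $\mathfrak g$ simple and $\nu$ imaginary, (0.1) improves to
$$\|\mathrm{Wh}(P,\psi,\nu)(x)\|\le C\|\psi\|(1+|H(x)|)^{d(\sigma)}e^{-\rho H(x)}.$$
Here $\psi$ is of type $\sigma$, and $2d(\sigma)$ is the order of vanishing of the Plancherel density at $\nu=0$. The exponent $d(\sigma)$ is optimal. We also improve the power of $|\nu|$ in [FT].

Two questions remain open. We do not know whether (0.2) persists for $1\le R<\log T$, where our result loses a factor $(\log T)^r$. Nor do we determine the best power of $|\nu|$ in the pointwise estimate, which is governed by caustics, see [BT].

## 1. Whittaker coefficients of induced representations

Our notation follows [B1]. The group $G$ is of the Harish-Chandra class and has compact centre. In order to quote [W1], we also assume that it is a finite cover of an open subgroup of a real algebraic group. Every connected semisimple group with finite centre qualifies.

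Let $H:G\to\mathfrak a$ be the Iwasawa projection, $\Delta$ the set of simple roots, $(h_\alpha)_{\alpha\in\Delta}$ the dual basis of $\mathfrak a$, and $\ell=\dim\mathfrak a$. The character $\chi$ is unitary, and its derivative $\chi_*$ is non-zero on each $\mathfrak g_\alpha$, $\alpha\in\Delta$. We give $G/N_0$ the measure $a^{2\rho}\,dk\,da$ and put
$$y(a)=\max_{\alpha\in\Delta}a^{-\alpha}.$$
The left and right regular actions are written $L_u$ and $R_u$.

Let $P=M_PA_PN_P\ne G$ be a standard parabolic subgroup, $r=\dim\mathfrak a_P$, and ${}^*N_0=M_P\cap N_0$. Let $\sigma$ be a discrete series representation of $M_P$ with infinitesimal character $\Lambda_\sigma$. Let $\eta$ be a continuous functional on $H_\sigma^\infty$ with $\eta\circ\sigma(n)=\chi(n)\eta$ for $n\in{}^*N_0$. The function $m\mapsto\eta(\sigma(m)^{-1}v)$ is square integrable on $M_P/{}^*N_0$. Its norm has the form $\|v\|\|\eta\|$, and this defines $\|\eta\|$, see [B1, Cor. 9.5].

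For $f\in C^\infty(K/K_P:\sigma)$, with $L^2$-norm $\|f\|$, and $\nu\in\mathfrak a_{P\mathbb C}^*$, put
$$f_\nu(kma\bar n)=a^{\nu+\rho_P}\sigma(m)^{-1}f(k),\qquad (\pi_\nu(x)f)_\nu=L_xf_\nu .$$
For a function $\phi$ that is integrable on $N_P$, write $J(\phi)=\int_{N_P}\chi(n)\phi(n)\,dn$. The Jacquet integral $J_\nu(f)=J(\eta\circ f_\nu)$ converges if $\mathrm{Re}\,\nu$ is (strictly) $P$-dominant. It extends holomorphically to all $\nu$, and $J_\nu\circ\pi_\nu(n)=\chi(n)J_\nu$ for $n\in N_0$, see [B1, §§9, 14]. We put
$$\mathrm{wh}_\nu(f)(x)=J_\nu(\pi_\nu(x)^{-1}f).$$
Then $L_u\mathrm{wh}_\nu(f)=\mathrm{wh}_\nu(\pi_\nu(u)f)$. Moreover, for $X\in\mathfrak g_\alpha$ with $\alpha>0$,
$$L_{\mathrm{Ad}(k)X}\mathrm{wh}_\nu(f)(ka)=a^{-\alpha}\chi_*(X)\,\mathrm{wh}_\nu(f)(ka).\tag{1.1}$$

Let $\tau$ be a finite dimensional unitary representation of $K$. It determines a finite dimensional Hilbert space $\mathcal A_{2,P}=\bigoplus_\sigma\mathcal A_{2,P,\sigma}$ of $\tau$-spherical functions on $M_P$. For $\psi\in\mathcal A_{2,P,\sigma}$, the components of $\mathrm{Wh}(P,\psi,\nu)$ are finite sums of functions $\mathrm{wh}_\nu(f)$, with $\|f\|\|\eta\|\le\|\psi\|$ and with $K$-types determined by $\tau$, see [B1, §9].

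A number $T\ge3$ is called a *height* for $(\sigma,\nu,f)$ if $|\nu|\le T$, $|\Lambda_\sigma|\le T$, and $f$ is a sum of $K$-types with Casimir eigenvalue at most $T^2$. Positive constants $C,c,N,\dots$ may change from line to line. They depend only on $G$ and $\chi$ unless we say otherwise.

**Lemma 1.1.** *Let $T$ be a height for $(\sigma,\nu,f)$ and let $X\in\mathfrak g$. Then $T+C$ is a height for $(\sigma,\nu,\pi_\nu(X)f)$, and $\|\pi_\nu(X)f\|\le CT|X|\|f\|$.*

*Proof.* The first assertion follows by tensoring with the $K$-module $\mathfrak g$. For the second, write $L_Xf_\nu(k)=-R_{\mathrm{Ad}(k)^{-1}X}f_\nu(k)$ and use
$$\mathfrak g=\mathfrak k\oplus(\mathfrak m_P\cap\mathfrak p)\oplus\mathfrak a_P\oplus\bar{\mathfrak n}_P .$$
The components in $\mathfrak k$, $\mathfrak a_P$ and $\bar{\mathfrak n}_P$ clearly satisfy the bound. Let $(Y_i)$ and $(Y_j')$ be orthonormal bases of $\mathfrak m_P\cap\mathfrak p$ and $\mathfrak k_P$. The Casimir operator of $M_P$ gives
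$$\sum\|\sigma(Y_i)v\|^2\le\sum\|\sigma(Y'_j)v\|^2+CT^2\|v\|^2,$$
which takes care of the remaining component. ∎

Let $H'$ and $\rho'={}^*\rho-\rho_P$ belong to the Iwasawa decomposition $G=KA({}^*N_0\bar N_P)$. By the Gindikin–Karpelevich formula,
$$\int_{N_P}e^{(\lambda-\rho')H'(n)}\,dn<\infty\tag{1.2}$$
for $P$-dominant $\lambda\in\mathfrak a_P^*$, locally uniformly in $\lambda$.

**Lemma 1.2.** *There is a finite set $\mathcal U_0\subset U(\mathfrak g)$ such that for all $\sigma,\eta,f,\nu$ and $x\in G$,*
$$|\eta(f_\nu(x))|\le C\|\eta\|\max_{u\in\mathcal U_0}\|\pi_\nu(u)f\|\;e^{(\mathrm{Re}\,\nu-\rho')H'(x)}.$$

*Proof.* Put $w(m)=\eta(\sigma(m)^{-1}v)$. Let $a\in A\cap M_P$, and let $B$ be a compact neighbourhood of $e$ in $M_P$. The fibres of $Ba\to M_P/{}^*N_0$ have volume $O(a^{-2{}^*\rho})$. Sobolev's inequality on $B$ therefore gives
$$|w(a)|\le Ca^{-{}^*\rho}\|\eta\|\max\|\sigma(u')v\|,$$
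with $u'$ in a fixed finite subset of $U(\mathfrak m_P)$. Take $v=f(k)$. Then $\sigma(u')f(k)=L_{\mathrm{Ad}(k)u'}f_\nu(k)$, and Sobolev's inequality on $K$ completes the proof. ∎

## 2. A convergent form of the Jacquet integral

The aim of this section is the following result.

**Proposition 2.1.** *For every $b>0$ there are a finite set $\mathcal U\subset U(\mathfrak g)$ and a constant $C$ such that, for all $\sigma,\eta,f$ and all $\nu$ with $\mathrm{Re}\,\nu+b\rho_P$ $P$-dominant,*
$$|J_\nu(f)|\le C\max_{u\in\mathcal U}\int_{N_P}e^{b\rho_PH'(n)}\,|\eta(L_uf_\nu(n))|\,dn .$$

Two lemmas are needed. For $z=g\bar P$ in $\mathcal F=G/\bar P$, put $\mathfrak n_z=\mathrm{Ad}(g)\bar{\mathfrak n}_P$ and $\mathfrak s_z=\mathfrak n_0\cap\mathfrak n_z$. The sets
$$S_j=\{z:\dim\mathfrak s_z\ge j\}$$
are closed and $N_0$-invariant. On the open orbit $N_P\bar P$ we have $\mathfrak s_z=0$. Let $z=nw\bar P$, with $n\in N_0$, lie in another Bruhat cell. Then $\mathrm{Ad}(w)\bar{\mathfrak n}_P$ contains a simple root space, since otherwise $wPw^{-1}$ would be standard. Hence $S_1$ is the complement of the open orbit, and
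$$\chi_*|_{\mathfrak s_z}\ne0\qquad(z\in S_1).\tag{2.1}$$

Let $\mathbf v$ be a unit vector in the top exterior power of $\bar{\mathfrak n}_P$. The analytic function $k\bar P\mapsto\langle\mathrm{Ad}(k)\mathbf v,\mathbf v\rangle^2$ has zero set $S_1$. At $n\bar P$, for $n\in N_P$, it equals $e^{4\rho_PH'(n)}$. By the Łojasiewicz inequality,
$$c\,e^{4\rho_PH'(n)}\le\mathrm{dist}(n\bar P,S_1)\le Ce^{c\rho_PH'(n)}.\tag{2.2}$$

**Lemma 2.2.** *For $1\le j\le\dim\mathfrak n_0$ there is a map $X_j:\mathcal F\setminus S_{j+1}\to\mathfrak n_0$ such that $\chi_*(X_j(z))=i$ everywhere, and $X_j(z)\in\mathfrak s_z$ for $z\in S_j\setminus S_{j+1}$. It is the quotient of an analytic map on $\mathcal F$ by an analytic function with zero set $S_{j+1}$.*

*Proof.* Let $p_z:\mathfrak n_0\to\mathfrak n_z^\perp$ be the orthogonal projection, and put $A_z=p_z^*p_z$. This operator is semidefinite and analytic in $z$, with kernel $\mathfrak s_z$. Expand its characteristic polynomial and the adjugate:
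$$\det(s+A_z)=\sum_j e_j(z)s^j,\qquad \mathrm{adj}(s+A_z)=\sum_jE_j(z)s^{j-1}.$$
Diagonalizing $A_z$ shows that $e_j\ge0$, with zero set $S_{j+1}$, and that $E_j\ge0$. It also shows that for $z\in S_j$ the operator $E_j(z)$ is $e_j(z)$ times the orthogonal projection onto $\mathfrak s_z$. Write $\chi_*=i\langle\,\cdot\,,X_0\rangle$ and put
$$X_j=\frac{(E_j+e_{j-1})X_0}{\langle(E_j+e_{j-1})X_0,X_0\rangle}.$$
By (2.1), the denominator vanishes exactly on $S_{j+1}$. The other assertions are clear. ∎

Write $X_j=\sum_lc_lY_l$ in a basis $(Y_l)$ of $\mathfrak n_0$. On the part of $G/\bar N_P$ lying over $\mathcal F\setminus S_{j+1}$, define the differential operator
$$\Xi_j\phi=-i\sum_lL_{Y_l}(c_l\phi).$$
It commutes with right translation by $M_PA_P$.

**Lemma 2.3.** *Given $k\in\mathbb N$, there are $m,k'\in\mathbb N$ with the following property. If $\phi\in C^{k'}(G/\bar N_P)$ has vanishing $k'$-jets over $S_{j+1}$, then $\Xi_j^m\phi$, extended by zero, is of class $C^k$ and has vanishing $k$-jets over $S_j$.*

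*Proof.* We have $i\Xi_j=V+v$, with the vector field $V=\sum c_lL_{Y_l}$ and the function $v=\sum L_{Y_l}c_l$. Let $x$ lie over a point $z\in S_j\setminus S_{j+1}$. By Lemma 2.2, $V$ vanishes on the orbit $N_0x$.

The linearization of $V$ at $x$ is $V'=V_0+V_1$. Here $V_0$ is, up to sign, the isotropy action of $X_j(z)$ on $\mathfrak g/\mathfrak n_z$, and $V_1=\sum dc_l\otimes L_{Y_l}(x)$. The operator $V_0$ is nilpotent and preserves the tangent space $\mathcal T$ of $N_0x$. The image of $V_1$ lies in $\mathcal T$, and $V'$ vanishes on $\mathcal T$. Hence $V'$ is nilpotent, and
$$v(x)=\mathrm{tr}\,V_1=\mathrm{tr}\,V'-\mathrm{tr}\,V_0=0.$$
It follows that $\Xi_j$ acts on the space of $k$-jets at $x$, and that this action is nilpotent. Take for $m$ the dimension of that space.

By the Łojasiewicz inequality, each derivative of $c_l$ is bounded by a negative power of the distance to $S_{j+1}$. For $k'$ large, Taylor's formula then shows that the derivatives of $\Xi_j^m\phi$ of order at most $k+1$ tend to zero as one approaches $S_{j+1}$. This gives the assertion over $S_{j+1}$. ∎

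*Proof of Proposition 2.1.* Fix $k$. Applying Lemma 2.3 for $j=1,2,\dots$ in turn, we find an operator $\Xi=\Xi_1^{m_1}\Xi_2^{m_2}\cdots$ such that, for every smooth $\phi$, the function $\Xi\phi$ is $C^k$ with vanishing $k$-jets over $S_1$. Taking for $\phi$ monomials in local coordinates, we see that the coefficients of $\Xi$ have the same property. So there is a finite set $\mathcal U$ with
$$|\Xi\phi(x)|\le C\,\mathrm{dist}(x\bar P,S_1)^k\max_{u\in\mathcal U}|L_u\phi(x)|.\tag{2.3}$$
This holds for $x\in K$ by compactness, and for all $x$ by right $M_PA_P$-equivariance. In view of (2.2), we may choose $k$ so that $\mathrm{dist}(n\bar P,S_1)^k\le Ce^{b\rho_PH'(n)}$.

Suppose that $\phi(xn)=\chi(n)^{-1}\phi(x)$ for $n\in{}^*N_0$, and that $\phi$ is integrable on $N_P$. Then $J(L_n\phi)=\chi(n)J(\phi)$ for all $n\in N_0$. Thus $J(L_Y\phi)=\chi_*(Y)J(\phi)$ for $Y\in\mathfrak n_0$, provided $L_Y\phi$ is integrable too. Since $\chi_*(X_j)=i$, this gives $J(\Xi_j\phi)=J(\phi)$ whenever all terms are integrable.

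Now take $\phi=\eta\circ f_\nu$. By (2.2), (1.2) and Lemma 1.2, all terms that occur in passing from $\phi$ to $\Xi\phi$ are integrable if $\mathrm{Re}\,\nu$ is sufficiently dominant. For such $\nu$,
$$J_\nu(f)=J(\Xi(\eta\circ f_\nu)).$$
By (2.3), the right side converges and is holomorphic whenever $\mathrm{Re}\,\nu+b\rho_P$ is $P$-dominant. The identity therefore persists there, and (2.3) gives the result. ∎

## 3. Estimates for all values of the parameter

The spherical function with parameter $\lambda\in\mathfrak a^*$ is $\varphi_\lambda(x)=\int_Ke^{(\lambda-\rho')H'(xk)}\,dk$.

**Theorem 3.1.** *Let $\mathcal C\subset\mathfrak a_P^*$ be compact. There are constants $C,N,c$, depending only on $G$, $\chi$ and $\mathcal C$, with the following property. If $\mathrm{Re}\,\nu\in\mathcal C$ and $T$ is a height for $(\sigma,\nu,f)$, then for all $kan\in G$,*
$$|\mathrm{wh}_\nu(f)(kan)|\le C\,T^N\varphi_{\mathrm{Re}\,\nu}(a)\,\|f\|\|\eta\|.$$
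*If $y(a)\ge CT$, the right side may be multiplied by $e^{-cy(a)}$.*

*Proof.* We may assume $k=n=e$ and $\|f\|=\|\eta\|=1$. Put $\lambda=\mathrm{Re}\,\nu$. Choose $b$ so that $\mathcal C+b\rho_P$ is $P$-dominant, and let $s$ be the maximal order in the set $\mathcal U$ of Proposition 2.1.

On $\bar P_0=MA\bar N_0$ we can write $\delta_e=\psi_1*v_1+\psi_2*v_2$, with $\psi_i\in C_c^s(\bar P_0)$ and $v_i\in U(\bar{\mathfrak p}_0)$. Indeed, take $v_2=1$, take for $v_1$ a high power of an elliptic element, and for $\psi_1$ a truncated fundamental solution. Choose $\psi_0\in C_c^\infty(N_0)$ with $\int\psi_0\chi=1$, so that $J_\nu\circ\pi_\nu(\psi_0)=J_\nu$. Since $N_0\times\bar P_0\to G$ is an open embedding, $\Psi_i=\psi_0*\psi_i$ belongs to $C_c^s(G)$. We obtain
$$\mathrm{wh}_\nu(f)(a)=\sum_iJ_\nu\big(\pi_\nu(\Psi_i)\pi_\nu(a)^{-1}\pi_\nu(\mathrm{Ad}(a)v_i)f\big).$$

Apply Proposition 2.1, and let the derivatives $L_u$ fall on $\Psi_i$. The weights of $U(\bar{\mathfrak p}_0)$ lie in $-\mathbb N\Delta$, so $\mathrm{Ad}(a)v_i=O((1+y(a))^N)$. Lemmas 1.1 and 1.2 now give
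$$|\mathrm{wh}_\nu(f)(a)|\le CT^N(1+y(a))^N\int_{N_P}e^{b\rho_PH'(n)}\int_Be^{(\lambda-\rho')H'(agn)}\,dg\,dn,$$
where $B=KB\subset G$ is a fixed compact set. The inner integral equals
$$\varphi_\lambda(a)\int_Be^{(\lambda-\rho')H'(gn)}\,dg\le C\varphi_\lambda(a)e^{(\lambda-\rho')H'(n)}.$$
By (1.2), therefore,
$$|\mathrm{wh}_\nu(f)(a)|\le CT^N(1+y(a))^N\varphi_\lambda(a).\tag{3.1}$$
This suffices when $y(a)=O(T)$.

Otherwise let $y=y(a)=a^{-\alpha}$, and choose $X\in\mathfrak g_\alpha$ with $\chi_*(X)=i$. By (1.1),
$$|\mathrm{wh}_\nu(f)(a)|=y^{-m}|\mathrm{wh}_\nu(\pi_\nu(X)^mf)(a)|.$$
For $m\ge T$, Lemma 1.1 shows that $\pi_\nu(X)^mf$ has height $C_1m$ and norm at most $(C_1m)^m$. Take $m=\lfloor y/(eC_1)\rfloor$, which is at least $T$ if $y\ge CT$. Then (3.1) gives the bound $Cy^{2N}e^{-m}\varphi_\lambda(a)$. ∎

Harish-Chandra's estimate for $\varphi_0$ gives $\varphi_\lambda(a)\le C(1+|\log a|)^{d_0}a^{-\rho}e^{|\lambda||\log a|}$ on $A$. Together with Lemma 1.1 this yields the following.

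**Corollary 3.2.** *Let $u\in U(\mathfrak g)$ and $m\in\mathbb N$. In the setting of Theorem 3.1, with $C$ and $N$ also depending on $u$ and $m$,*
$$a^\rho|L_u\mathrm{wh}_\nu(f)(ka)|\le CT^N(1+|\log a|)^{d_0}e^{|\mathrm{Re}\,\nu||\log a|}(1+y(a))^{-m}\|f\|\|\eta\|.$$

**Remark 3.3.** The exponential rate cannot be improved. If $\mathrm{Re}\,\nu$ is $P$-dominant and $a\to\infty$ in $A_P^+$, then $a^{\rho-\nu}\mathrm{wh}_\nu(f)(a)$ tends to $\int_{N_P}\eta(f_\nu(n))\,dn$ by dominated convergence. For $\eta\ne0$, this limit is non-zero for suitable $f$.

## 4. The Plancherel density and the differential equations

For $\nu\in i\mathfrak a_P^*$, let $\mu(\sigma,\nu)$ be Harish-Chandra's $\mu$-function. Thus $A^*A=\mu(\sigma,\nu)^{-1}$, where $A$ is the standard intertwining operator between $\bar P$ and $P$. For $L\ge1$ put
$$\mu_L(\sigma,\nu)=\max\{\mu(\sigma,\nu'):\nu'\in i\mathfrak a_P^*,\ |\nu'-\nu|\le1/L\}.$$

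Let $\mathfrak t_P$ be a compact Cartan subalgebra of $\mathfrak m_P$. Harish-Chandra's explicit formula [HC1, §§35–36] gives, uniformly in $\sigma$,
$$\mu(\sigma,\nu)\asymp\prod_\beta|\langle\Lambda_\sigma+\nu,\beta\rangle|\,m_\beta .\tag{4.1}$$
The product is over the roots of $\mathfrak t_P\oplus\mathfrak a_P$ in $\mathfrak n_{P\mathbb C}$. The complex roots occur in pairs with equal factors, and have $m_\beta=1$. For a real root, $m_\beta$ is $\xi/(1+\xi)$ or $(1+\xi)/\xi$, according to $\sigma$, where $\xi=|\langle\nu,\beta\rangle|$.

We use three consequences of (4.1).

(i) Given $\sigma$ and $\nu_0\in i\mathfrak a_P^*$, there is a polynomial $q$ of degree at most $\dim N_P$ such that $\mu(\sigma,\nu)\asymp|q(\nu)|^2$ for imaginary $\nu$ with $|\nu-\nu_0|\le1$. If $|\nu_0|,|\Lambda_\sigma|\le T$, then $|q|\le CT^N$ on the complex unit ball around $\nu_0$.

(ii) The quantity $\mu_L(\sigma,\nu)$ changes by a bounded factor if $L$ is doubled or $\nu$ is moved by $O(1/L)$.

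(iii) Let $2d(\sigma)$ be the order of vanishing of $\mu(\sigma,\cdot)$ at $0$. Then
$$\mu_L(\sigma,\nu)\ge c_\sigma L^{-2d(\sigma)}\prod_\beta(1+|\langle\nu,\beta\rangle|).\tag{4.2}$$

The Whittaker Plancherel theorem [W1], [W2] states that, for $F\in C_c^\infty(G/N_0:\chi)$,
$$\|F\|^2=\sum_Pc_P\sum_\sigma\sum_{f,\eta}\int_{i\mathfrak a_P^*}|\langle\mathrm{wh}_\nu(f),F\rangle|^2\mu(\sigma,\nu)\,d\nu .$$
Here $P$ runs through representatives of the association classes of cuspidal parabolic subgroups, including $G$ if it is cuspidal, and $c_P>0$. The vectors $f$ and $\eta$ run through orthonormal bases. The formal degree of $\sigma$ is absorbed by our normalization of $\|\eta\|$. We need only the resulting Bessel inequality
$$\int_{i\mathfrak a_P^*}|\langle\mathrm{wh}_\nu(f),F\rangle|^2\mu(\sigma,\nu)\,d\nu\le C\|f\|^2\|\eta\|^2\|F\|^2.\tag{4.3}$$
It extends to square integrable $F$ with compact support modulo $N_0$.

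We turn to the differential equations. Let $\mathfrak h\supset\mathfrak a$ be a $\theta$-stable Cartan subalgebra, and transfer $\Lambda_\sigma$ to it. The centre $\mathfrak Z$ of $U(\mathfrak g)$ acts on $\mathrm{wh}_\nu(f)$ from the right with infinitesimal character $\nu-\Lambda_\sigma$, see [B1, §15]. For $H\in\mathfrak a$ define $\Phi^0(\nu,H)\in L^2(K)$ by
$$\Phi^0(\nu,H)(k)=e^{\rho(H)}\mathrm{wh}_\nu(f)(k\exp H).$$
For $X\in\mathfrak a$ put
$$D_X=\prod_{w\in W(\mathfrak h)}\big(\partial_X-(\nu-\Lambda_\sigma)(wX)\big).$$

**Lemma 4.1.** *Let $Q$ be a standard parabolic subgroup and $X\in\mathfrak a_Q$. There are finitely many $v_i\in U(\mathfrak g)$ and $\beta_i\in\mathbb N\Delta$, independent of $\sigma,\eta,\nu,f$, such that*
$$D_X\Phi^0(\nu,H)(k)=\sum_ie^{(\rho-\beta_i)(H)}L_{\mathrm{Ad}(k)v_i}\mathrm{wh}_\nu(f)(k\exp H).$$
*Each $\beta_i$ involves a simple root that does not vanish on $\mathfrak a_Q$.*

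*Proof.* The polynomial $\prod_w(s-wX)$ has $W(\mathfrak h)$-invariant coefficients and vanishes at $s=X$. Let $Z_j\in\mathfrak Z$ correspond to its coefficients under Harish-Chandra's isomorphism. Then
$$\sum_jZ_j(X+\rho(X))^j\in\bar{\mathfrak n}_QU(\bar{\mathfrak p}_0)U(\mathfrak n_0).$$
Apply this element to $\mathrm{wh}_\nu(f)$ from the right. The left side gives $e^{-\rho}D_X\Phi^0$. On the right side $U(\mathfrak n_0)$ acts by scalars. Finally, if $v\in U(\bar{\mathfrak p}_0)$ has weight $-\beta$, then at the point $ka$ the operator $R_v$ agrees with $a^{-\beta}L_{\mathrm{Ad}(k)v^\vee}$, where $v\mapsto v^\vee$ is the canonical anti-automorphism. ∎

At $k\exp H$, the derivative $\partial_Y$ in a direction $Y\in\mathfrak a$ agrees with $-L_{\mathrm{Ad}(k)Y}$. Corollary 3.2 therefore controls all derivatives of $\Phi^0$ and of $D_X\Phi^0$.

For $X=h_\alpha$, the roots of $D_X$ have the form $\lambda_w(\nu)+x_w$. Here $\lambda_w$ is a real linear form on $\mathfrak a_P^*$ and $x_w=-\Lambda_\sigma(wh_\alpha)$. The $\Lambda_\sigma$ lie in a fixed lattice, on which the coroots take rational values. The $wh_\alpha$ are rational combinations of coroots. Hence
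$$x_w\in\delta_0\mathbb Z,\quad\text{with }\delta_0>0\text{ independent of }\sigma.\tag{4.4}$$

**Lemma 4.2.** *Let $0<\kappa\le\delta/2$ and $D=\prod_{j=1}^m(\partial-z_j)$, with $|z_j|\le CT$. Assume that each $|\mathrm{Re}\,z_j|$ is either $\le\kappa$ or $\ge2\delta$. Let $D^0$, of order $m_0$, be the product of the factors of the first kind. Let $u$ be a smooth function on $[0,\infty[$, with values in a Hilbert space, such that*
$$\|u^{(i)}(t)\|\le Me^{\kappa t}\quad(i\le m),\qquad\|Du(t)\|\le Me^{-\delta t}.$$
*Then there is a solution $u_\infty$ of $D^0u_\infty=0$ with*
$$\|u(t)-u_\infty(t)\|\le CT^NMe^{-\delta t},\qquad\|u_\infty^{(i)}(0)\|\le CT^NM\quad(i<m_0).$$
*The constants depend on $m$ and $\delta$. The solution is given by formula (4.5) below.*

*Proof.* We remove the factors of the second kind one at a time. Suppose that $v=O(e^{\kappa t})$ and $h=(\partial-z)v=O(e^{-\delta t})$. Then
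$$v(t)=-\int_t^\infty e^{z(t-s)}h(s)\,ds\quad\text{if }\mathrm{Re}\,z\ge2\delta,$$
$$v(t)=e^{zt}v(0)+\int_0^te^{z(t-s)}h(s)\,ds\quad\text{if }\mathrm{Re}\,z\le-2\delta.$$
In both cases $v=O(e^{-\delta t})$. Hence $\|D^0u(t)\|\le CT^NMe^{-\delta t}$. If $m_0=0$, take $u_\infty=0$.

Otherwise let $E$ solve $D^0E=0$, with $E^{(i)}(0)=\delta_{i,m_0-1}$ for $i<m_0$. It is the iterated Volterra convolution of the functions $e^{z_jt}$ of the first kind. So $|E^{(i)}(t)|\le CT^i(1+|t|)^me^{\kappa|t|}$ for $i\le m_0$. The function
$$u_\infty(t)=u(t)+\int_t^\infty E(t-s)\,D^0u(s)\,ds\tag{4.5}$$
has the required properties. ∎

## 5. Mean square estimates

We come to the main result.

**Theorem 5.1.** *There is a constant $C$, depending only on $G$ and $\chi$, with the following property. Let $\nu\in i\mathfrak a_P^*$ and let $T$ be a height for $(\sigma,\nu,f)$. Then for all $H_0\in\mathfrak a$ and $R\ge\log T$,*
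$$\int_{\{x\in G/N_0\,:\,|H(x)-H_0|\le R\}}|\mathrm{wh}_\nu(f)(x)|^2\,dx\le C\,\frac{R^r}{\mu_{R+|H_0|}(\sigma,\nu)}\,\|f\|^2\|\eta\|^2 .$$

The proof is an induction over a class of functions that is stable under taking constant terms. Fix $\sigma$, unit vectors $f$ and $\eta$, a point $\nu_0\in i\mathfrak a_P^*$, and a height $T$ for $(\sigma,\nu_0,f)$. No constant or radius below depends on these data.

We use the coordinates $t_\alpha=\alpha(H)$ on $\mathfrak a$, with $|t|=\max|t_\alpha|$, and write $D_\alpha=D_{h_\alpha}$. Let $U_\varepsilon$ be the complex ball of radius $\varepsilon$ around $\nu_0$. A *family* is a function $\Phi(\nu,t)$ with values in $L^2(K)$, holomorphic in $\nu$ on some $U_\varepsilon$ and smooth in $t\in\mathfrak a$.

For a positive function $w$ on $\mathfrak a$, the notation $\Phi\prec w$ means the following. For every $\kappa>0$ there is $\varepsilon>0$ such that, for every multi-index $\gamma$,
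$$\|\partial_t^\gamma\Phi(\nu,t)\|\le CT^Ne^{\kappa|t|}w(t)\qquad(\nu\in U_\varepsilon,\ t\in\mathfrak a),$$
with $C$ and $N$ depending on $\kappa$ and $\gamma$.

**Definition 5.2.** Let $\Theta\subset\Delta$. A family $\Phi$ is *$\Theta$-admissible* if the following conditions hold for some $\delta,\varepsilon>0$.

(a) $\Phi\prec1$. For each $\alpha\in\Theta$, moreover, $\Phi\prec e^{\delta t_\alpha}$ and $D_\alpha\Phi\prec e^{-\delta t_\alpha}$.

(b) For all compactly supported $F\in L^2(K\times\mathfrak a)$,
$$\int_{U_\varepsilon\cap\, i\mathfrak a_P^*}|\langle\Phi(\nu),F\rangle|^2\,d\nu\le C\|F\|^2.$$

Let $q$ be the polynomial of Section 4 (i). The family $q\Phi^0$ is $\Delta$-admissible: (a) follows from Corollary 3.2 and Lemma 4.1, and (b) from (4.3).

**Lemma 5.3.** *Let $\Phi$ be $\Theta$-admissible and $\alpha\in\Theta$. There are at most $|W(\mathfrak h)|$ families $\Phi_\lambda$, indexed by real linear forms $\lambda$ on $\mathfrak a_P^*$, and a constant $\delta'>0$, such that:*

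1. *each $\Phi_\lambda$ is $(\Theta\setminus\{\alpha\})$-admissible;*
2. *$\Phi_\lambda(\nu,t+sh_\alpha)=e^{\lambda(\nu)s}\Phi_\lambda(\nu,t)$ for $s\in\mathbb R$;*
3. *for every $\kappa>0$, there are $C,N$ such that $\|\Phi(\nu_0,t)-\sum_\lambda\Phi_\lambda(\nu_0,t)\|\le CT^Ne^{\kappa|t|-\delta't_\alpha}$ for $t_\alpha\ge0$.*

*Proof.* Write $t=(t',t_\alpha)$. By (4.4), Lemma 4.2 applies to $\Phi$ in the variable $t_\alpha$, for $\nu$ near $\nu_0$ and with a smaller $\delta$. It produces a function $\Phi_\infty$, holomorphic in $\nu$ by (4.5), such that
$$\|\Phi(\nu,t)-\Phi_\infty(\nu,t)\|\le CT^Ne^{\kappa|t'|-\delta't_\alpha}\qquad(t_\alpha\ge0).\tag{5.1}$$

Let $\lambda$ run through the distinct forms $\lambda_w$ with $x_w=0$. Away from the hyperplanes $\lambda=\lambda'$ we have
$$\Phi_\infty(\nu,t)=\sum_\lambda\sum_jt_\alpha^j\,e^{\lambda(\nu)t_\alpha}g_{\lambda,j}(\nu,t').$$
Let $\Pi(\nu)$ be the corresponding confluent Vandermonde determinant. It is a product of powers of the forms $\lambda-\lambda'$, and only finitely many such products occur as $\sigma$ varies. By Cramer's rule, $\Pi g_{\lambda,j}$ is a combination of the initial values $\partial_\alpha^i\Phi_\infty(\nu,t',0)$, with coefficients polynomial in $\nu$. Put $\Phi_\lambda=e^{\lambda(\nu)t_\alpha}g_{\lambda,0}$, so that assertion 2 holds.

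*Condition (b).* Let $F^s$ be the translate of $F$ by $sh_\alpha$. By (5.1) and condition (b) for $\Phi$,
$$\limsup_{s\to\infty}\int_{U_\varepsilon\cap\,i\mathfrak a_P^*}|\langle\Phi_\infty(\nu),F^s\rangle|^2\,d\nu\le C\|F\|^2.\tag{5.2}$$
For imaginary $\nu$ with $\Pi(\nu)\ne0$, we have $\langle\Phi_\infty(\nu),F^s\rangle=\sum e^{\lambda(\nu)s}p_\lambda(s)$, with distinct imaginary exponents and polynomials $p_\lambda$. Consider the mean of its squared modulus over $[0,S]$ as $S\to\infty$. This tends to $\sum|p_\lambda|^2$ if all $p_\lambda$ are constant, and to infinity otherwise.

Average (5.2) over $s$ and apply Fatou's lemma. Letting $F$ run through a countable total set, we find that $g_{\lambda,j}=0$ for $j>0$. Hence $\Phi_\infty=\sum\Phi_\lambda$, and
$$\sum_\lambda\int_{U_\varepsilon\cap\,i\mathfrak a_P^*}|\langle\Phi_\lambda(\nu),F\rangle|^2\,d\nu\le C\|F\|^2.\tag{5.3}$$

*Holomorphy.* The function $\Pi(\nu)\langle\Phi_\lambda(\nu),F\rangle$ is holomorphic on $U_\varepsilon$. Suppose that a hyperplane $\lambda'=\lambda''$ meets $U_\varepsilon$. The intersection is a ball with imaginary centre, and a non-zero holomorphic function on it cannot vanish at all its imaginary points. A pole of $\langle\Phi_\lambda,F\rangle$ along this hyperplane would thus be present along an open piece of a real hyperplane in $U_\varepsilon\cap i\mathfrak a_P^*$. That contradicts (5.3). Since $F$ is arbitrary, $\Phi_\lambda$ is holomorphic. Assertion 3 now follows from (5.1).

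*Condition (a).* Let $(\Psi,w)$ be one of the pairs
$$(\Phi,1),\qquad(\Phi,e^{\delta t_\beta}),\qquad(D_\beta\Phi,e^{-\delta t_\beta})\qquad(\beta\in\Theta\setminus\{\alpha\}).$$
Then $\Psi\prec1$ and $\Psi\prec w$. Also $D_\alpha\Psi\prec w$ and $D_\alpha\Psi\prec e^{-\delta t_\alpha}$. Taking geometric means gives
$$\Psi\prec w^{1/2},\qquad D_\alpha\Psi\prec w^{1/2}e^{-\delta t_\alpha/2}.$$
Formula (4.5) commutes with differentiation in $t'$. Applying Lemma 4.2 to $\Psi$ and its derivatives, we get $\Pi\Psi_\lambda\prec w^{1/2}$, where $\Psi_\lambda$ is $\Phi_\lambda$ or $D_\beta\Phi_\lambda$ respectively. On balls of a fixed radius, the maximum of $|\Pi|$ is bounded below. By Lemma 8.2, the factor $\Pi$ can therefore be removed at the cost of halving $\varepsilon$. ∎

**Proposition 5.4.** *Let $\Phi$ be $\Theta$-admissible, and let $t^0\in\mathfrak a$ satisfy $t^0_\alpha=0$ for $\alpha\notin\Theta$. Then for $R\ge\log T$,*
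$$\int_{|t-t^0|\le R}\|\Phi(\nu_0,t)\|^2\,dt\le CR^r.$$

*Proof.* We use induction on $|\Theta|$. Let $A\ge2$ be a constant, to be fixed below.

Suppose first that $|t^0|\le AR$; this covers the case $\Theta=\emptyset$. Let $F$ be a unit vector of $L^2(K\times\mathfrak a)$ supported in the cube $|t-t^0|\le R$, and put $g(\nu)=\langle\Phi(\nu),F\rangle$. Since $T\le e^R$, condition (a) gives $|g|\le e^{CR}$ on some $U_\varepsilon$. By condition (b) and Lemma 8.1 (a), we have $|g(\nu_0)|\le CR^{r/2}$. Taking the supremum over $F$ gives the result.

Now let $|t^0|>AR$, and choose $\alpha\in\Theta$ with $|t^0_\alpha|=|t^0|$. On the cube we have $|t|\le2|t^0|$ and $|t_\alpha|\ge|t^0|/2$. If $t_\alpha^0<0$, use $\Phi\prec e^{\delta t_\alpha}$ with $\kappa=\delta/8$. It gives, on the cube,
$$\|\Phi(\nu_0,t)\|\le CT^Ne^{-\delta|t^0|/4}\le Ce^{-R},$$
provided $A$ is large enough.

If $t^0_\alpha>0$, the same computation shows that the error in Lemma 5.3 (3) is at most $Ce^{-R}$ on the cube, again for $A$ large. As $\lambda(\nu_0)$ is imaginary, $\|\Phi_\lambda(\nu_0,t)\|$ does not depend on $t_\alpha$. We may therefore move the centre of the cube to $t^0-t^0_\alpha h_\alpha$ and apply the induction hypothesis to each $\Phi_\lambda$. ∎

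*Completion of the proof of Theorem 5.1.* Apply Proposition 5.4 to $q\Phi^0$, and then let the base point $\nu_0$ vary. For all imaginary $\nu\in U_1$ we obtain
$$\mu(\sigma,\nu)\int_{|H-H_0|\le R}\|\Phi^0(\nu,H)\|^2\,dH\le CR^r.$$
Let $F$ be a unit vector supported in $|H-H_0|\le R$. Put $g(\nu)=\langle\Phi^0(\nu),F\rangle$ and $L=R+|H_0|$. Then $|qg|\le CR^{r/2}$ on $U_1\cap i\mathfrak a_P^*$, and $|qg|\le e^{CL}$ on $U_1$ by Corollary 3.2.

By Lemma 8.1 (b), we have $|qg|\le CR^{r/2}$ on the closure of $U_{1/(2L)}$. Lemma 8.2 then gives
$$|g(\nu_0)|^2\,\mu_{2L}(\sigma,\nu_0)\le CR^r.$$
Take the supremum over $F$, and use Section 4 (ii). ∎

## 6. Optimality

From now on $\tau$ is fixed, and constants may depend on it. Only finitely many $\sigma$ then occur. We put $T=3+|\nu|$, a fixed multiple of which is a height. Let $W(\mathfrak a_P)$ be the Weyl group of $\mathfrak a_P$.

**Theorem 6.1.** *There are $c,C_0>0$ with the following property. Let $\psi\in\mathcal A_{2,P,\sigma}$, $\nu\in i\mathfrak a_P^*$ and $L>C_0\log T$. Assume that $|s\nu-\nu|>C_0/L$ for all $s\ne1$ in $W(\mathfrak a_P)$. Then for $1\le R\le L$,*
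$$\sup_{|H_0|\le L}\int_{|H(x)-H_0|\le R}\|\mathrm{Wh}(P,\psi,\nu)(x)\|^2\,dx\ \ge\ c\,\frac{R^r}{\mu_L(\sigma,\nu)}\,\|\psi\|^2 .$$

By Theorem 5.1, the two sides have the same order of magnitude when $R\ge\log T$. Every imaginary $\nu$ lies within $O(1/L)$ of a point satisfying the regularity condition, and such a move changes $\mu_L$ only by a bounded factor.

*Proof.* We use the following results of [HC2] and [B2]. For $\nu$ in a dense subset of $i\mathfrak a_P^*$, there are endomorphisms $C_s=C_{P|P}(s,\nu)$ of $\mathcal A_{2,P}$, for $s\in W(\mathfrak a_P)$, such that for $m\in M_P$,
$$a^{\rho_P}\mathrm{Wh}(P,\psi,\nu)(ma)-\sum_sa^{s\nu}[C_s\psi](m)\to0\tag{6.1}$$
as $\log a\to\infty$ along a half-line with direction in $\mathfrak a_P^+$. They satisfy the Maass–Selberg relations
$$\|C_s\psi\|^2=c_0\,\mu(\sigma,\nu)^{-1}\|\psi\|^2,$$
where $c_0>0$ depends only on the measures. Both sides of the asserted inequality are continuous in $\nu$, so it suffices to treat these $\nu$. Assume $\|\psi\|=1$, and put
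$$\Phi(H)=e^{\rho(H)}\mathrm{Wh}(P,\psi,\nu)(\exp H).$$

Since $\mathcal A_{2,P}$ is finite dimensional, there is a ball $\omega\subset\mathfrak a\cap\mathfrak m_P$ such that the $L^2$-norm and the supremum norm on $\exp\omega$ are both equivalent to its given norm. Fix a large finite set of unit vectors in $\mathfrak a_P^+$, any $r$ of which are linearly independent. A linear form of norm one is small on at most $r-1$ of them. So one of them, say $X$, satisfies $|(s\nu-\nu)(X)|\ge cC_0/L$ for all $s\ne1$.

Let $Y\in\omega$ and $H_1\in\mathfrak a_P^+$ with $|H_1|\le L/4$. Put $u(t)=\Phi(Y+H_1+tX)$. By Corollary 3.2 and Lemma 4.1 with $Q=P$, we may apply Lemma 4.2 to $u$. The resulting $u_\infty$ is an exponential polynomial with imaginary exponents, so it is determined by (6.1). Hence
$$u(t)=e^{{}^*\rho(Y)}\sum_se^{s\nu(H_1+tX)}[C_s\psi](\exp Y)+O(T^NL^{d_0}e^{-\delta t}).$$

Multiply by $e^{-\nu(H_1+tX)}$ and average over $t\in[L/4,L/2]$. Since $\mu\le CT^N$ and $L>C_0\log T$, the result for $C_0$ large is
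$$e^{{}^*\rho(Y)}[C_1\psi](\exp Y)+O\big(C_0^{-1}\mu(\sigma,\nu)^{-1/2}\big).$$
Take $C_0$ large enough. The Cauchy–Schwarz inequality then gives
$$\int_\omega\frac1L\int_{L/4}^{L/2}\|\Phi(Y+H_1+tX)\|^2\,dt\,dY\ge c\,\mu(\sigma,\nu)^{-1}.$$

Integrating over $H_1$, we find that the integral of $\|\Phi\|^2$ over $\omega+\{H\in\mathfrak a_P:|H|\le3L/4\}$ is at least $cL^r\mu(\sigma,\nu)^{-1}$. This set is covered by $O((L/R)^r)$ balls of radius $R$, with centres of norm at most $L$. Since $\mu\le\mu_L$, one of these balls gives the assertion. ∎

## 7. Pointwise estimates for the Whittaker integral

We keep the conventions of Section 6. Put $\vartheta=\ell/2-1/4$ if $\ell\ge2$, and $\vartheta=3/8$ if $\ell=1$.

**Theorem 7.1.** *For $\psi\in\mathcal A_{2,P,\sigma}$, $\nu\in i\mathfrak a_P^*$ and $x\in G$, with $L=\log T+|H(x)|$,*
$$\|\mathrm{Wh}(P,\psi,\nu)(x)\|\le C\|\psi\|\,T^\vartheta(\log T)^{r/2}\,\mu_L(\sigma,\nu)^{-1/2}\,e^{-\rho H(x)}.$$

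*Proof.* Let $\Phi$ be as in Section 6. Put $H_0=H(x)$, $y=y(\exp H_0)$ and $S=T+y$, and let
$$M=(T/S)^\ell(\log T)^{r/2}\mu_L(\sigma,\nu)^{-1/2}\|\psi\|.$$
Apply Theorem 5.1 to the vectors $\pi_\nu(u)f$. Use Lemma 1.1 and, if $y>T$, apply (1.1) $\ell$ times. This gives
$$\|\partial^\gamma\Phi\|_{L^2(|H-H_0|\le1)}\le C_\gamma S^{|\gamma|}M.\tag{7.1}$$

The Casimir operator is
$$\Omega_{\mathfrak m}+\sum H_i^2+2H_\rho-2\sum\theta(X_j)X_j,$$
where $(H_i)$ is an orthonormal basis of $\mathfrak a$ and $(X_j)$ is an orthonormal basis of root vectors in $\mathfrak n_0$. Write $\theta X_j=(X_j+\theta X_j)-X_j$, and use (1.1) and $\tau$-sphericality. The Casimir equation becomes
$$(\nabla^2+|\nu|^2-V(H))\Phi=O\big((1+y(\exp H))\|\Phi\|\big),\qquad V=\sum_{\alpha\in\Delta}c_\alpha e^{-2\alpha},\quad c_\alpha>0.$$

We freeze the coefficients. Let $\zeta$ be a cutoff function with $\zeta(0)=1$, supported in the unit ball. Put $u(H)=\zeta(S^{1/2}(H-H_0))\Phi(H)$ and $E=|\nu|^2-V(H_0)$. Then $E=O(S^2)$, and $V$ varies by $O(S^{3/2})$ on the support of $u$. By (7.1),
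$$\|(\nabla^2+E)u\|_2\le CS^{3/2}M,\qquad\|\partial^\gamma u\|_2\le C_\gamma S^{|\gamma|}M.$$
Fourier inversion and the Cauchy–Schwarz inequality give, for an integer $m>\ell$,
$$\|u(H_0)\|^2\le CM^2\int_0^\infty\frac{z^{\ell/2-1}\,dz}{1+S^{-3}(z-E)^2+(z/S^2)^m}.$$

Choose $C_1$ with $2|E|\le C_1S^2$. The range $z\le C_1S^2$ contributes $O(S^{\ell-1/2})$ to the integral if $\ell\ge2$, and $O(S^{3/4})$ if $\ell=1$. In the remaining range the denominator is at least $cS^{1/2}(z/S^2)^{1+m/2}$, so the contribution is $O(S^{\ell-1/2})$. Hence $\|\Phi(H_0)\|\le CS^\vartheta M$. The result follows because $\vartheta\le\ell$. ∎

**Corollary 7.2.** *For $\psi\in\mathcal A_{2,P,\sigma}$, $\nu\in i\mathfrak a_P^*$ and $x\in G$,*
$$\|\mathrm{Wh}(P,\psi,\nu)(x)\|\le C\|\psi\|(1+|\nu|)^{\ell/2}(1+|H(x)|)^{d(\sigma)}e^{-\rho H(x)}.$$
*If $\mathfrak g$ is simple, the factor $(1+|\nu|)^{\ell/2}$ may be omitted. For no $\psi\ne0$ can $d(\sigma)$ be replaced by a smaller number, even if $\nu$ is restricted to a neighbourhood of $0$.*

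*Proof.* The estimate follows from Theorem 7.1 and (4.2). The logarithms are absorbed because $\vartheta<\ell/2$.

Let $\mathfrak g$ be simple. After conjugation by the Weyl group we may assume $i\nu$ dominant. Then $|\langle\nu,\alpha\rangle|\ge c|\nu|$ for some simple root $\alpha$. The same inequality holds for the $\ell$ roots obtained by summing along the paths that start at $\alpha$ in the Dynkin diagram. The product in (4.2) is therefore at least $cT^\ell$, which proves the second assertion.

For the last one, fix an imaginary $\nu_1$ with $|s\nu_1-\nu_1|>C_0$ for all $s\ne1$. Apply Theorem 6.1 with $\nu=\nu_1/L$ and $R=1$, and let $L\to\infty$. Since $\mu_L(\sigma,\nu)\le CL^{-2d(\sigma)}$, there are points $x$ with $|H(x)|\le L+1$ and
$$e^{\rho H(x)}\|\mathrm{Wh}(P,\psi,\nu)(x)\|\ge cL^{d(\sigma)}\|\psi\|.$$
∎

**Remark 7.3.** Let $G=\mathrm{SL}(n,\mathbb R)$ with $n\ge3$, let $P$ be minimal and $\tau$ trivial. Suppose that $\nu$ is well spaced, that is, $|\langle\nu,\alpha\rangle|\asymp T$ for all roots $\alpha$. Then $\mu_L\asymp T^{n(n-1)/2}$.

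By Theorems 5.1 and 6.1, the largest local $L^2$-norm of $a^\rho\,\mathrm{Wh}$ is $T^{-n(n-1)/4}$, up to logarithms. This is the size that underlies the lower bound in [BT]. Theorem 7.1 gives the pointwise exponent $-(n^2-3n+3)/4$, again up to logarithms. The exponent in [FT, Thm. 1.1] is $-(3n^2-11n+14)/12$, which is larger by $(2n-5)/12$. For $n=3$, a sup-norm bound better than either is known by special means [BHM1].

## 8. Appendix: inequalities for holomorphic functions

The following facts are classical. In Section 5 they are applied with $i\mathfrak a_P^*$ in the role of $\mathbb R^r$.

**Lemma 8.1.** *Let $g$ be holomorphic on $B=\{z\in\mathbb C^r:|z|<\varepsilon\}$, with $|g|\le e^{AL}$ for some $L\ge1$. Then, with $C$ depending only on $r$, $\varepsilon$ and $A$:*

(a) $|g(0)|\le CL^{r/2}\big(1+\|g\|_{L^2(B\cap\mathbb R^r)}\big)$;

(b) $|g(z)|\le C\big(1+\sup_{B\cap\mathbb R^r}|g|\big)$ *for* $|z|\le\varepsilon/(2L)$.

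*Proof.* By Cauchy's estimates, a Taylor polynomial $p$ of degree $m\le CL$ satisfies $|g-p|\le1$ for $|z|\le\varepsilon/2$. Let $Q$ be a fixed real cube centred at $0$ in that smaller ball. The $L^2$-normalized Legendre polynomials are uniformly bounded at the midpoint of their interval. Expanding $p$ in their products gives $|p(0)|\le Cm^{r/2}\|p\|_{L^2(Q)}$, whence (a). Bernstein's inequality, applied in each variable, gives $|p(z)|\le e^{Cm|z|}\sup_Q|p|$, whence (b). ∎

**Lemma 8.2.** *Let $q$ be a polynomial of degree $d$, and let $g$ be holomorphic near a closed ball $B\subset\mathbb C^r$ centred at $0$. Then*
$$|g(0)|\sup_B|q|\le2^d\sup_B|qg|.$$

*Proof.* Restrict to a complex line through $0$ and a point where $|q|$ is maximal. We may then assume that $B$ is the unit disc. Form $q^*$ by replacing each factor $z-z_j$ of $q$ with $|z_j|<1$ by $1-\bar z_jz$. Then $|q^*|=|q|$ on the unit circle, and $q^*$ has no zeros inside it. Hence $\sup_B|q|\le2^d|q^*(0)|$. Now apply the maximum principle to $q^*g$. ∎
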